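\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KM}{{\rm KM}}
\newcommand{\GBC}{{\rm GBC}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\CC}{{\rm CC}}
\newcommand{\Ord}{\mathord{{\rm Ord}}}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathscr C}
\newcommand{\T}{\mathbb T}
\newcommand{\of}{\subseteq}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\set}[1]{\{\,#1\,\}}
\DeclareMathOperator{\dom}{dom}

\title[\KM\ and the class Fodor principle]{A short proof that Kelley-Morse set theory does not prove the class Fodor principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

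\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gitman, Hamkins and Karagila that Kelley-Morse set theory \KM\ does not prove the class Fodor principle. Every countable model of \KM\ extends, without new sets, to a model of \KM\ having a function $F:\Ord\to\omega$ with no stationary fiber, and there the class club filter is not $\sigma$-closed. We force once, with a tree of sequences subject to one local rule, and use no general theorem on class forcing. With more colors, the same tree shows that the least $\lambda$ admitting a counterexample $F:\Ord\to\lambda$ can be any infinite cardinal, or $\Ord$.
\end{abstract}

\maketitle

\section{Introduction}

Fodor's lemma has an evident analogue for the class of all ordinals. Call $S\of\Ord$ \emph{stationary} if it meets every class club. The \emph{class Fodor principle} says that whenever $S$ is stationary and $F:S\to\Ord$ is a regressive class function, some fiber $F^{-1}\{\alpha\}$ is stationary. The textbook proof of the lemma begins by choosing, for each $\alpha$, a club that avoids the fiber over $\alpha$. On $\Ord$ this is a choice of classes, and Kelley-Morse set theory \KM\ does not prove the class choice scheme that would license it \cite{GHJ}. Gitman, Hamkins and Karagila \cite{GHK} showed that the principle itself is unprovable in \KM.

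Their argument adapts a construction of Karagila \cite{Kar}. They add a Cohen function $F:\Ord\to\omega$, force with a product of $\omega$ many club-shooting posets to kill its fibers, and keep the classes added by finite subproducts. The work lies in verifying \KM. The finite stages are shown to be distributive, by an analysis of fat stationary classes or, as they note, by passing to a closed dense subclass. Theorems of Stanley (see \cite{HKS}) and Antos \cite{Ant} then supply forcing relations and \KM\ at those stages. Comprehension in the union comes from the homogeneity of the tail products, which are not tame, and from their forcing relations over the intermediate models in a language with a predicate for the ground-model classes. We shall prove the theorem without this apparatus.

\begin{maintheorem*}[\cite{GHK}]
If \KM\ is consistent, then it does not prove the class Fodor principle. Every countable model of \KM\ has an extension to a model of \KM\ with the same sets, in which some class function $F:\Ord\to\omega$ has no stationary fiber. The class club filter of the extension is not $\sigma$-closed.
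\end{maintheorem*}

\noindent The simplification comes from leaving the clubs out of the conditions. A condition colors an initial segment of the ordinals and marks some of them, subject to one rule: \emph{a limit of ordinals marked $n$ does not have color $n$.} The conditions form a tree, the generic coloring is $F$, and the clubs appear afterward as the limit points of the marks. Each class of the extension is allowed to see only the marks below some $n$. Since the rule is local, we can freely erase marks and overwrite initial segments, and these two operations give comprehension and replacement in a paragraph each. There is no iteration, there are no names for sets, and no intermediate model has to be examined.

The shape of the model is that of \cite{Kar} and \cite{GHK}. So are the two ideas behind its verification: bounded changes to the generic object are harmless, and a color that is not yet being killed can be used to pass limit stages (see \cite[\S4]{Kar}). Our forcing clauses are those of Cohen \cite{Coh}, in the form that Feferman \cite{Fef} used for generic predicates. Altering a generic object to control what is definable from it also goes back to \cite{Fef}, and forcing that adds classes but no sets is familiar from \cite{Fel}. A general theory of class symmetric extensions is now available \cite{HPS}, but we do not need it. What is new here is the tree and the direct argument that it permits.

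The method also gives the refinement announced in the abstract of \cite{GHK}. The class choice principles $\CC$ and $\CC_\mu$ are recalled in section~\ref{sec:theories}.

\begin{theorem}\label{thm:lambda}
Let $\V$ be a countable model of $\KM+\CC$, and let $\lambda$ be an infinite cardinal of $\V$ or $\Ord$. Then $\V$ has an extension to a model of \KM\ with the same sets, in which:
\begin{enumerate}
\item Some regressive class function $F:\Ord\to\lambda$ has no stationary fiber.
\item For $\mu<\lambda$, every class function $K:\Ord\to\mu$ has a stationary fiber.
\item If $\lambda$ is regular or $\Ord$, then for each $\mu<\lambda$ the scheme $\CC_\mu$ holds, and every class function from a stationary class to $\mu$ has a stationary fiber.
\end{enumerate}
\end{theorem}

\noindent The cases of regular $\lambda$ and of $\Ord$ are proved in \cite[\S7]{GHK}, from the same hypothesis. Singular $\lambda$ are not treated there.

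One remark on the statement of the main theorem is in order. Countability is left implicit in the introduction of \cite{GHK}, but it is assumed in the proof, and it cannot simply be dropped. If $\kappa$ is inaccessible, then $\langle V_\kappa,\in,V_{\kappa+1}\rangle$ satisfies \KM\ and the class Fodor principle, and there are no further classes to add to it.

\section{Second-order set theories}\label{sec:theories}

We write models as $\V=\langle V,\in,\C\rangle$, where the collection $\C$ of classes consists of subsets of $V$. The axioms of \KM\ are \ZFC\ for sets, extensionality for classes, the existence of a global well-order, and the following.
\begin{itemize}
\item \emph{Comprehension.} Every second-order formula, with set and class parameters, defines a class.
\item \emph{Replacement.} The image of a set under a class function, possibly partial, is a set.
\end{itemize}
Restricting comprehension to formulas without class quantifiers gives \GBC. If we enlarge $\C$ and leave $V$ alone, then only these last two axioms need to be checked. Models need not be well-founded. Ordinals, natural numbers and finite sets are always those of the model, while formulas are standard.

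A family of classes is \emph{coded} if it is the family of sections $W_a=\set{x\mid (a,x)\in W}$ of a single class $W$. By the usual arguments, \GBC\ proves that the limit points of an unbounded class of ordinals form a club, and that a coded set-indexed family of clubs has club intersection. The class club filter is \emph{$\sigma$-closed} if, for every coded $\omega$-sequence of classes that each contain a club, the intersection contains a club.

The \emph{class choice} scheme $\CC$ consists of the implications
\[\forall a\,\exists X\,\varphi(a,X)\ \rightarrow\ \exists W\,\forall a\,\varphi(a,W_a),\]
with parameters allowed, and $\CC_\mu$ is its restriction to indices $a<\mu$. These schemes play no part in the proof of the main theorem.

\section{The coloring-and-marking forcing}\label{sec:forcing}

Fix a countable model $\V=\langle V,\in,\C\rangle$ of \KM. The following definition takes place in $\V$.

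\begin{definition}
A \emph{condition} is a sequence $p$, of successor length $|p|$, that gives each $\beta<|p|$ a \emph{color} in $\omega$ and at most one \emph{mark} in $\omega$, such that for all $\beta<|p|$ and $n<\omega$:
\begin{equation}\tag{$*$}
\text{if $\beta$ is a limit point of the ordinals marked $n$, then its color is not $n$.}
\end{equation}
The conditions form a tree $\T$ under end-extension $\of$.
\end{definition}

The rule $(*)$ says nothing about successor ordinals, and at a limit $\beta$ it consults the marks only on a final segment of $\beta$. So we may append any single entry to a condition, and we may lengthen a condition as far as we like with unmarked entries of color $0$. We shall use two further operations.
\begin{itemize}
\item \emph{Erasing.} Let $p^n$ be $p$ with all marks ${\geq}\,n$ removed and all colors kept.
\item \emph{Overwriting.} Let $p*q$ be $p$ followed by $q\restrict[\,|p|,|q|\,)$. This is just $p$ if $|q|\leq|p|$.
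\end{itemize}
Both produce conditions. Erasing can only make $(*)$ easier to satisfy. For overwriting, note that $|p|$ is a successor, so that every limit ordinal either lies below $|p|$ or has a final segment above $|p|$. Clearly $(p*q)^n=p^n*q^n$, and $(p^n)^m=p^m$ for $m\leq n$.

A \emph{branch} is the union $G$ of a chain of conditions, formed outside $\V$, whose lengths are unbounded in $\Ord$. We define the branches $G^n$ and $p*G$ just as above. A branch is \emph{generic} if every dense subclass of $\T$ in $\C$ contains an initial segment of it. Generic branches exist because $\V$ is countable.

For $A\in\C$ and a condition or branch $s$, let
\[A[s]=\set{x\mid (t,x)\in A\text{ for some condition }t\of s}.\]
A \emph{name} is a pair $(A,n)$ with $A\in\C$ and $n<\omega$. Its \emph{level} is $n$, and its \emph{value} along $G$ is $A[G^n]=\bigcup_{p\of G}A[p^n]$. Put
\[\C[G^n]=\set{A[G^n]\mid A\in\C},\qquad \V_G=\Bigl\langle V,\in,\bigcup_{n<\omega}\C[G^n]\Bigr\rangle.\]
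This structure extends $\V$, since $X=(\T\times X)[G^0]$ for $X\in\C$. It has each $G^n$ as a class, since $G^n=A[G^n]$ for $A=\set{(t,x)\mid x\in t\in\T}$.

\begin{lemma}\label{lem:overwrite}
If $G$ is generic and $p$ is a condition, then $H=p*G$ is generic and $\C[H^n]=\C[G^n]$ for all $n$. In particular, $\V_H=\V_G$.
\end{lemma}

\begin{proof}
Let $D\in\C$ be dense. Then $\set{q\mid p*q\in D}$ is dense. Indeed, given $q$ with $|q|\geq|p|$, extend $p*q$ to some $d\in D$; then $q*d$ extends $q$, and $p*(q*d)=d$. So some $q\of G$ has $p*q\in D$, and $p*q\of H$. Thus $H$ is generic.

For $A\in\C$ we have $A[H^n]=B[G^n]$, where $B=\set{(t,x)\mid t\in\T,\ x\in A[p^n*t]}$. So $\C[H^n]\of\C[G^n]$. The converse is symmetric, since $G=(G\restrict|p|)*H$.
\end{proof}

We now define forcing for formulas whose set parameters are elements of $V$ and whose class parameters are names. Equality of classes is expressed by extensionality.
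\begin{itemize}
\item $p\forces x\in y$ if $x\in y$, and $p\forces x=y$ if $x=y$.
\item $p\forces x\in(A,n)$ if $x\in A[p^n]$.
\item $p\forces\varphi\wedge\psi$ if $p\forces\varphi$ and $p\forces\psi$.
\item $p\forces\neg\varphi$ if no $q\supseteq p$ forces $\varphi$.
\item $p\forces\exists x\,\varphi(x)$ if $p\forces\varphi(a)$ for some set $a$.
\item $p\forces\exists X\,\varphi(X)$ if $p\forces\varphi((A,n))$ for some name $(A,n)$.
\end{itemize}
For each fixed $\varphi$, these clauses unwind to a second-order formula about $p$ and the parameters, which we may use in the comprehension scheme of $\V$. An immediate induction shows that whatever $p$ forces is forced by its extensions.

\begin{lemma}\label{lem:truth}
Let $G$ be generic. Then $\V_G\models\varphi$, with names replaced by their values along $G$, if and only if some $p\of G$ forces $\varphi$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$. The atomic and existential cases hold by definition, and conjunction holds because the initial segments of $G$ form a chain. For negation, the conditions that force $\varphi$ or force $\neg\varphi$ form a dense class of $\V$, so some initial segment of $G$ forces one of the two. They cannot both be forced along $G$, since then a single condition would force both. Hence $\neg\varphi$ is forced along $G$ exactly when $\varphi$ is not.
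\end{proof}

\section{The class Fodor principle is not provable in \KM}\label{sec:main}

\begin{theorem}\label{thm:main}
If $G$ is generic, then $\V_G\models\KM$, and the coloring $F:\Ord\to\omega$ given by $G$ is a class of $\V_G$ with no stationary fiber.
\end{theorem}

\begin{proof}
\emph{Comprehension.} Let $\varphi(x)$ be a formula whose class parameters have been given names, all of level at most $n$. Form in $\V$ the class
\[B=\set{(p^n,x)\mid p\forces\varphi(x)}.\]
We claim that $B[G^n]=\set{x\mid\V_G\models\varphi(x)}$. If $\V_G\models\varphi(x)$, then some $p\of G$ forces $\varphi(x)$, and so $x\in B[G^n]$. Conversely, suppose that $p\forces\varphi(x)$ and $p^n\of G^n$. The branch $H=p*G$ is generic and extends $p$, so $\V_H\models\varphi(x)$. But $\V_H=\V_G$ by lemma~\ref{lem:overwrite}, and the names in $\varphi$ have the same values along $H$ as along $G$, because $H^n=p^n*G^n=G^n$. Therefore $\V_G\models\varphi(x)$.

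\emph{Replacement.} Let $K=A[G^n]$ be a function, and let $a=\set{x_\xi\mid\xi<\delta}$ be a set. Say that a condition $p$ \emph{answers} $x$ if $x\in\dom A[p^n]$. Let $D\in\C$ be the class of conditions $p$ that answer every $x\in a$ which is answered by some extension of $p$. To see that $D$ is dense, work in $\V$ and extend a given $p_0$ to a chain $\langle p_\xi\mid\xi\leq\delta\rangle$ without ever adding a mark ${\geq}\,n$, as follows.
\begin{itemize}
\item If some $r\supseteq p_\xi$ answers $x_\xi$, take the least such $r$ in the global well-order and put $p_{\xi+1}=p_\xi*r^n$. This answers $x_\xi$ too, since $(p_{\xi+1})^n=r^n$. If there is no such $r$, put $p_{\xi+1}=p_\xi$.
\item At a limit stage, take the union and append an unmarked entry of color $n$. This obeys $(*)$, since the mark $n$ does not occur beyond $p_0$.
\end{itemize}
Then $p_\delta\in D$. By genericity we may now fix $p\of G$ in $D$. Each $x\in a\cap\dom K$ is answered by a long enough initial segment of $G$, and hence by $p$. So the subfunction $A[p^n]$ of $K$ agrees with $K$ on all of $a$. Since $A[p^n]\in\C$, replacement in $\V$ shows that the image of $a$ is a set. Thus $\V_G\models\KM$.

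\emph{The fibers.} The coloring $F$ is definable from $G^0$, and the class of ordinals marked $n$ is definable from $G^{n+1}$, so these are classes of $\V_G$. The latter class is unbounded by genericity, since we may lengthen any condition and then append an entry marked $n$. Its limit points therefore form a club $C_n$ of $\V_G$, and by $(*)$ this club misses $F^{-1}\{n\}$.
\end{proof}

The main theorem follows. If \KM\ is consistent, then it has a countable model $\V$, and in $\V_G$ the function $F$ is regressive on the stationary class $\Ord\setminus\omega$ but has no stationary fiber. The classes $\set{\beta\mid F(\beta)\neq n}$ for $n<\omega$ form a coded sequence in $\V_G$. Each contains a club and their intersection is empty, so the class club filter is not $\sigma$-closed.

The proof takes from $\V$ only as much comprehension as it delivers to $\V_G$.

\begin{corollary}
Theorem~\ref{thm:main} remains true if \KM\ is replaced, in both hypothesis and conclusion, by \GBC\ or by $\GBC+\Pi^1_k$-comprehension for any $k\geq1$.
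\end{corollary}

\begin{proof}
If $\varphi$ has no class quantifiers, then neither does $p\forces\varphi$. It follows by induction that $p\forces\varphi$ is $\Sigma^1_j$ when $\varphi$ is $\Sigma^1_j$, and $\Pi^1_j$ when $\varphi$ is the negation of such a formula, because the clauses for $\neg$ and $\exists X$ introduce set quantifiers only next to class quantifiers of the same kind. So $\Pi^1_k$-comprehension, which is equivalent to $\Sigma^1_k$-comprehension, provides the dense classes of lemma~\ref{lem:truth} and the class $B$ whenever $\varphi$ is $\Sigma^1_k$. For $\varphi$ without class quantifiers, \GBC\ provides them. Every other step uses only \GBC.
\end{proof}

\section{Separating the class Fodor principles}\label{sec:separating}

We turn to theorem~\ref{thm:lambda}. Let $\lambda$ be an infinite cardinal of $\V$ or $\Ord$. Conditions now take their colors and marks from $\lambda$. They obey $(*)$ for every mark, and they give each $\beta$ a color less than $\max(\beta,1)$. For a set $E\of\lambda$, let $p^E$ be $p$ with all marks outside $E$ erased.

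Suppose that $I\in\C$ is a class of proper subsets of $\lambda$ which includes the finite sets and is closed under finite unions. Take as names the pairs $(A,E)$ with $E\in I$, and let $\V_{G,I}$ be the structure whose classes are their values $A[G^E]$. The notion of generic branch does not depend on $I$.

\begin{lemma}\label{lem:general}
Lemmas~\ref{lem:overwrite} and~\ref{lem:truth} hold for these names. If $G$ is generic, then $\V_{G,I}\models\KM$, and the coloring $F:\Ord\to\lambda$ is a regressive class function of $\V_{G,I}$ with no stationary fiber.
\end{lemma}

\begin{proof}
Read sections~\ref{sec:forcing} and~\ref{sec:main} with levels $E\in I$, ordered by inclusion, in place of levels $n$. Erasing and overwriting do not move any color, so they respect the new bound, and color $0$ is always available for lengthening and marking. There are three changes in the proof of theorem~\ref{thm:main}. For comprehension, use the union of the levels of the parameters. For replacement with a name of level $E$, fix $c\in\lambda\setminus E$, first lengthen $p_0$ so that $|p_0|>c$, and use the color $c$ at limit stages. For the fibers, the class of ordinals marked $\xi$ is definable from $G^{\{\xi\}}$.
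\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:lambda}]
Let $J$ be the class of subsets of $\lambda$ of size less than $\lambda$. Let $I=J$ if $\lambda$ is regular or $\Ord$, and let $I$ consist of the finite subsets of $\lambda$ if $\lambda$ is singular. In either case, a union of fewer than $\lambda$ members of $I$ belongs to $J$. Fix a generic $G$ and put $\V^+=\V_{G,I}$. Lemma~\ref{lem:general} gives \KM\ and statement (1).

Suppose that $\mu<\lambda$ and $\V^+\models\forall i{<}\mu\,\exists X\,\varphi(i,X)$, where the parameters have names with levels contained in $N\in I$. We claim that a single class $W$ of $\V_{G,J}$ has, for every $i<\mu$, a section that is a witness for $i$ in $\V^+$.

First we bound the levels of the witnesses. Let $R$ consist of the pairs $(i,E)\in\mu\times I$ such that $i$ has a witness in $\C[G^E]$. Then $R=B[G^N]$, where
\[B=\set{(p^N,(i,E))\mid i<\mu,\ E\in I,\ \exists A\ p\forces\varphi(i,(A,E))}.\]
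Indeed, $R\of B[G^N]$ by lemma~\ref{lem:truth}. Conversely, if $p\forces\varphi(i,(A,E))$ and $p^N\of G^N$, then $H=p*G$ yields the same model and the same parameters as $G$, and the witness $A[H^E]$ lies in $\C[G^E]$ by lemma~\ref{lem:overwrite}. So $R$ is a class of $\V^+$. By global choice and replacement there is a set $\langle E_i\mid i<\mu\rangle$ with $(i,E_i)\in R$ for all $i$. Let $E=\bigcup_iE_i$, which belongs to $J$.

Next we collect the witnesses. By $\CC$ in $\V$, there is a coded family $\langle A_{p,i}\mid p\in\T,\ i<\mu\rangle$ such that $p\forces\varphi(i,(A_{p,i},E_i))$ whenever $p\forces\varphi(i,(A,E_i))$ for some $A$. Let
\[W=\set{(t,((p,i),x))\mid t\in\T,\ (t^{E_i},x)\in A_{p,i}}[G^E].\]
This is a class of $\V_{G,J}$, and its sections are $W_{(p,i)}=A_{p,i}[G^{E_i}]$. By lemma~\ref{lem:truth} and the choice of $E_i$, for each $i$ there is $p\of G$ such that $W_{(p,i)}$ is a witness for $i$. This proves the claim.

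For (2), suppose that $K:\Ord\to\mu$ has no stationary fiber in $\V^+$. Apply the claim to the statement that $X$ is a club missing $K^{-1}\{i\}$. This statement has no class quantifiers, so it means the same in $\V_{G,J}$, which is a model of \KM\ containing $K$ and $W$. In that model we may choose for each $i<\mu$ the first section of $W$ that is such a club. These clubs have a common element, at which $K$ can take no value, a contradiction.

For (3), we have $I=J$, and so $W$ is a class of $\V^+$. Choosing for each $i$ the first section that satisfies $\varphi$, we obtain $\CC_\mu$. If now $K:S\to\mu$ has no stationary fiber, then $\CC_\mu$ gives a coded family of clubs missing the respective fibers. Their intersection is a club missing $S$, so $S$ is not stationary.
\end{proof}

Marek \cite{Mar} proved that if \KM\ is consistent, then so is $\KM+\CC$. Hence the existence of the models in theorem~\ref{thm:lambda} requires only the consistency of \KM.

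\end{document}
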